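\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\jx}{\langle\xi\rangle}
\numberwithin{equation}{section}

\title{Uniqueness for Lane-Emden systems in convex domains\\ when one exponent is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lane-Emden system
\[
-\Delta U=V^\beta,\ -\Delta V=U^\alpha\text{ in }\Omega,\qquad U=V=0\text{ on }\partial\Omega,
\]
in a smooth bounded convex domain of $\R^N$, $N\geq2$, for fixed $\alpha>0$ with $\alpha(N-2)<2$. If $\Omega$ is centrally symmetric, or more generally if its symmetry group has only one fixed point, we show that for large $\beta$ there is exactly one positive solution, and that it is nondegenerate. No energy bound is assumed. In arbitrary convex domains we prove uniqueness of least-energy solutions when $\alpha(N-2)\geq1$. For the limit problem, which involves the 1-bilaplacian, we find a sharp threshold: in the symmetric case the positive solution is unique if and only if $\alpha(N-2)<1$.

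The main tool is a new inequality, which states that the $L^q$ norm of a Green potential increases when the measure is contracted towards the center of the domain.
\end{abstract}

\noindent\textbf{MSC:} 35A02, 35B40, 35J08, 35J47, 35J30, 52A40

\section{Introduction}

This paper concerns the number of positive solutions of
\begin{equation}\label{sys}
-\Delta U=|V|^{\beta-1}V,\quad -\Delta V=|U|^{\alpha-1}U\quad\text{in }\Omega,\qquad U=V=0\quad\text{on }\partial\Omega.
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\geq2$, is a bounded \emph{convex} domain of class $C^{2,\gamma}$, the exponent $\beta$ is large, and $\alp ha$ is fixed with
\begin{equation}\label{range}
\alpha>0,\qquad \alpha(N-2)<2 .
\end{equation}
Then $(\alpha,\beta)$ lies below the critical hyperbola for every $\beta$.

When $\alpha=\beta$, positive solutions satisfy $U=V$ and \eqref{sys} is the Lane-Emden equation. For that equation, a conjecture going back to Gidas, Ni and Nirenberg \cite{GNN} and to Dancer \cite{Dan} predicts uniqueness in convex domains. The same question for the system is much less understood. Uniqueness is known in balls \cite{Dal}, and in convex planar domains when $\alpha$ and $\beta$ are both large and $|\alpha-\beta|$ is bounded \cite{CLZ}. To our knowledge, in the range \eqref{range} with $\beta$ large, not even the least-energy solution was known to be unique in a convex domain other than a ball.

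This regime was studied by Abatangelo, Salda\~na and Tavares \cite{AST}. They proved that, as $\beta\to\infty$, least-energy solutions converge along subsequences to least-energy solutions of
\begin{equation}\label{1bi}
\Delta\Big(\frac{\Delta u}{|\Delta u|}\Big)=|u|^{\alpha-1}u\quad\text{in }\Omega,\qquad u=\frac{\Delta u}{|\Delta u|}=0\quad\text{on }\partial\Omega .
\end{equation}
They also related \eqref{1bi} to the function
\[
h(y)=\int_\Omega G(x,y)^{q}\,dx,\qquad q=\alpha+1,
\]
where $G$ is the Dirichlet Green function. If $h$ has a single maximum point $x_M$, then the positive least-energy solution of \eqref{1bi} is unique and is a multiple of $G(\cdot,x_M)$.

We call $\Omega$ \emph{balanced} if it is invariant under a group of orthogonal maps whose only common fixed point is the origin. Every domain with $\Omega=-\Omega$ is balanced, and so is every domain with the rotational symmetries of a regular simplex. No reflection symmetry is required, so the moving plane method does not locate the maxima of solutions. A positive solution of \eqref{sys} is \emph{nondegenerate} if
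\[
-\Delta\phi=\beta V^{\beta-1}\psi,\qquad -\Delta\psi=\alpha U^{\alpha-1}\phi
\]
has only the trivial solution with $\phi,\psi\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be balanced and let $\alpha$ satisfy \eqref{range}. There is $\beta_0=\beta_0(\Omega,\alpha)$ such that, for every $\beta\geq\beta_0$, system \eqref{sys} has exactly one positive solution. This solution is nondegenerate.
\end{theorem}

In particular, every positive solution is a least-energy solution and has all the symmetries of $\Omega$. Without symmetry, we treat least-energy solutions in the upper half of the range \eqref{range}.

\begin{theorem}\label{general}
Let $N\geq3$ and $1\leq\alpha(N-2)<2$. Then $D^2h$ is negative definite in $\Omega$, so that $h$ has a single critical point. Moreover, for large $\beta$, system \eqref{sys} has exactly one least-energy solution up to sign, and this solution is nondegenerate.
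\end{theorem}

The choice $\alpha=1$ gives a statement on the Navier bilaplacian.

\begin{coro}
Consider $\Delta^2v=|v|^{\beta-1}v$ in $\Omega$, $v=\Delta v=0$ on $\partial\Omega$, with $\beta$ large. If $N\in\{2,3\}$ and $\Omega$ is balanced, there is exactly one positive solution. If $N=3$, the least-energy solution is unique up to sign for every convex $\Omega$.
\end{coro}

One might expect the limit problem to behave in the same way. This is true only in part of the range. We use the notion of solution of \cite{AST}, which builds on \cite{PRT} and is recalled in Section~\ref{sec:1bi}.

\begin{theorem}\label{limit}
Let $\alpha$ satisfy \eqref{range}.
\begin{enumerate}
\item[(a)] If $\alpha(N-2)<1$ and $\Omega$ is balanced, then $h(0)^{-1/\alpha}G(\cdot,0)$ is the only positive solution of \eqref{1bi}.
\item[(b)] If $\alpha(N-2)\geq1$, then $h(y)^{-1/\alpha}G(\cdot,y)$ solves \eqref{1bi} for every $y$ in a neighborhood of the maximum point of $h$.
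\end{enumerate}
\end{theorem}

Thus, for $\alpha(N-2)\geq1$, equation \eqref{1bi} has a continuum of nonradial positive solutions even in a ball. Theorem~\ref{main} therefore cannot be obtained from uniqueness for the limit problem. It rests instead on a quantitative form of the next inequality, where $G\nu=\int G(\cdot,y)\,d\nu(y)$.

\begin{theorem}\label{contr}
Let $\Omega$ be balanced, let $q>1$ with $q(N-2)<N$, and let $\nu\neq\delta_0$ be a probability measure on $\Omega$. Let $\nu_t$ be the image of $\nu$ under $y\mapsto ty$. Then $t\mapsto|G\nu_t|_q$ is strictly decreasing on $(0,1]$.
\end{theorem}

Let us comment on the proofs. To obtain Theorem~\ref{contr}, we cut $(G\nu)^q$ into pieces, each of which lies in one superlevel set of one Green function. Each piece is then controlled by Borell's quasi-concavity of $G$ \cite{B84,B85} and the Brunn-Minkowski inequality. For a solution of \eqref{sys} and $\nu$ proportional to $V^\beta$, the derivative at $t=1$ is explicit and of size $1/\beta$. This excludes several peaks, including clusters at any scale. We then show that the second eigenvalue of the linearized problem always lies on the stable side, and conclude by a connectedness argument.

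We now compare with earlier work. For the planar Lane-Emden equation with large exponent, uniqueness in convex domains is due to De Marchis, Grossi, Ianni and Pacella \cite{DGIP}. Very recently all exponents were covered in \cite{BCDT,CLPZZ}. These last two proofs are scalar and two-dimensional, and the conjecture is open for $N\geq3$. In \cite{DGIP,CLZ}, multiple peaks are ruled out by the theorem of Grossi and Takahashi \cite{GrTa} on an interaction energy that is quadratic in the Green functions. Here the interaction energy is $|G\nu|_q^q$, with $q$ real and $\nu$ an arbitrary measure, and Theorem~\ref{contr} takes the place of \cite{GrTa}. Inequalities of a similar flavor for convolutions in $\R^N$ appear in \cite{AALMZ}, in connection with the Kneser-Poulsen problem. The concavity in Theorem~\ref{general} is akin to that of the harmonic radius \cite{CT}.

Several standard ideas are also used. These are a priori bounds from the Pohozaev identity (compare \cite{KS}), moving planes in integral form \cite{CLO}, testing the linearized problem with derivatives of the solution \cite{Gro}, and the nonlinear power method \cite{Boyd}. We stress that we do not prove uniqueness for all subcritical exponents, and that in domains which are not balanced our result concerns least-energy solutions only.

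The paper is organized as follows. Section~\ref{sec:green} studies Green potentials and contains the proofs of Theorems~\ref{limit} and~\ref{contr}. In Section~\ref{sec:conc} we show that all positive solutions concentrate at an optimal rate. Section~\ref{sec:lin} deals with the linearized system, and Theorems~\ref{main} and~\ref{general} are proved in Section~\ref{sec:uniq}. An appendix recalls Borell's theorem.

\subsection{Notation}

We write $|\cdot|_s$ for the norm of $L^s(\Omega)$, $d_\Omega$ for the distance to $\partial\Omega$, and $\jx=(1+|\xi|^2)^{1/2}$. The letter $K$ denotes a compact subset of $\Omega$. Constants $c,C>0$ may depend on $\Omega,\alpha,K$ but never on $\beta$, and $A\approx B$ means $cB\leq A\leq CB$. We set
\[
q=\alpha+1,\qquad \kappa=2-\alpha(N-2)\in(0,2],\qquad h_0=\max h .
\]
The fundamental solution is $\Gamma(r)=c_Nr^{2-N}$ if $N\geq3$ and $\Gamma(r)=\frac1{2\pi}\log(D/r)$ if $N=2$. Let
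\[
\varpi(r)=r^2\Gamma(r)^\alpha,\qquad \sigma(r)=r^{4-N}\Gamma(r)^{\alpha-1}.
\]
For $N\geq3$ both are multiples of $r^\kappa$. For $N=2$ we take $D$ so large that, on $(0,\operatorname{diam}\Omega]$, we have $\Gamma\geq1$ and the functions $\varpi(r)/r$, $\sigma(r)$ and $r\Gamma(r)^{1-\alpha}$ are increasing.

We write $G(x,y)=\Gamma(|x-y|)-H(x,y)$ and $G_y=G(\cdot,y)$. The following facts are classical:
\begin{gather}
0<G(x,y)\leq\Gamma(|x-y|),\qquad |\nabla G(x,y)|\leq C|x-y|^{1-N},\qquad G1\leq Cd_\Omega,\label{G1}\\
G(x,y)\approx d_\Omega(x)\Gamma(|x-y|),\qquad |\nabla_yG(x,y)|\leq Cd_\Omega(x)|x-y|^{1-N}\qquad(y\in K).\label{G2}
\end{gather}
The map $y\mapsto G_y$ is continuous from $\overline\Omega$ to $L^s$ when $s(N-2)<N$, and it vanishes on $\partial\Omega$. Since $q/\alpha>N/2$, there is $\tau>0$ such that
\begin{equation}\label{holder}
\|G[U^\alpha]\|_{C^{0,\tau}(\overline\Omega)}\leq C|U|_q^\alpha\qquad\text{for all }U\geq0 .
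\end{equation}

\section{Green potentials}\label{sec:green}

\subsection{The function \texorpdfstring{$h$}{h}}

For nonnegative $A,B\in L^q$, consider the gap in Young's inequality,
\[
\cY(A,B)=\frac1q|A|_q^q+\frac\alpha q|B|_q^q-\int_\Omega AB^\alpha .
\]

\begin{lemma}\label{young}
We have $\cY(A,B)\approx|A^{q/2}-B^{q/2}|_2^2$. Moreover, $\cY(G_x,G_y)\approx\varpi(|x-y|)$ for $x\in\Omega$ and $y\in K$.
\end{lemma}

\begin{proof}
Both integrands in the first claim are $q$-homogeneous and comparable to $(A-B)^2(A+B)^{q-2}$. For the second claim we may assume, by compactness, that $r=|x-y|$ is small. By a change of variables, $B(y,2r)$ contributes at most $C\sigma(r)\leq C\varpi(r)$. At points with $t=|\cdot-y|\geq2r$, \eqref{G2} gives
\[
G_x+G_y\approx d_\Omega\,\Gamma(t),\qquad |G_x-G_y|\leq Cd_\Omega\,rt^{1-N}.
\]
For small $t$, the last bound can be reversed in a cone around the direction $x-y$. So these points contribute an amount comparable to $r^2\int_{2r}^1t^{1-N}\Gamma(t)^{\alpha-1}dt\approx\varpi(r)$.
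\end{proof}

In particular, $\cY$ is symmetric and satisfies the triangle inequality, both up to constant factors.

For $e\in\R^N$ let $\Psi_e=-(e\cdot\nabla_x+e\cdot\nabla_y)G$. This kernel is symmetric and harmonic in each variable. For $y\in K$ it is bounded, together with its derivatives in $y$.

\begin{lemma}
The function $h$ belongs to $C^2(\Omega)$, and
\begin{equation}\label{hess}
\partial_e^2h(y)=-q\int_\Omega\big[G^\alpha\,e\cdot\nabla_y\Psi_e+\alpha G^{\alpha-1}\Psi_e\,e\cdot\nabla_yG\big](x,y)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Extend $G$ by zero and differentiate $h(y+te)=\int G(x+te,y+te)^q\,dx$. This gives $\partial_eh=-q\int G^\alpha\Psi_e\,dx$. We may differentiate once more, because $|\nabla_yG^\alpha|\leq C\Gamma(|x-y|)^\alpha/|x-y|$ is integrable.
\end{proof}

For $a>0$ let
\[
C_{y,a}=\{G_y>a\},\qquad m(y,a)=|C_{y,a}|,\qquad\text{so that}\qquad h(y)=\int_0^\infty qa^\alpha m(y,a)\,da .
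\]
The set $\{(x,y):G(x,y)>a\}$ is convex by Borell's theorem (Lemma~\ref{borell}). By the Brunn-Minkowski inequality, $m(\cdot,a)^{1/N}$ is then concave. If $\Omega$ is balanced, the origin lies in the closed convex hull of every orbit of the symmetry group, and hence
\begin{equation}\label{center}
m(y,a)\leq m(0,a)\qquad\text{for all }y\in\Omega,\ a>0 .
\end{equation}
Strict concavity will come from the low levels. Let $n$ be the outer normal and $P(y,z)=-\partial_nG_y(z)$ the Poisson kernel.

\begin{lemma}\label{low}
The function $\Phi(y)=\int_{\partial\Omega}P(y,z)^{-1}dz$ has positive definite Hessian in $\Omega$. As $a\to0$,
\[
a^{-1}\big(|\Omega|-m(y,ab)\big)\to b\,\Phi(y)\qquad\text{in }C^2_{loc}\big(\Omega\times(0,\infty)\big).
\]
\end{lemma}

\begin{proof}
For $y\in K$ and small $a$ we have $\Omega\setminus C_{y,a}=\{z-tn(z):z\in\partial\Omega,\ 0<t\leq t(y,z,a)\}$. By boundary regularity, $G(z-asn(z),y)/a\to sP(y,z)$ in $C^2$ with respect to $(s,y)$, uniformly in $z$. The implicit function theorem gives $t(y,z,ab)/a\to b/P(y,z)$ in $C^2$ with respect to $(y,b)$. Integrating in normal coordinates yields the stated convergence.

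Since $\{(t,y):G(z-tn(z),y)>a\}$ is convex, $t(\cdot,z,a)$ is convex, and so is $1/P(\cdot,z)$. Suppose that $\partial_e^2\Phi(y)=0$. Then $\partial_e^2(1/P)=0$ at $y$ for every $z$, that is, $\partial_e^2P=2(\partial_eP)^2/P$. As $\int P\,dz=1$, it follows that $\partial_eP(y,\cdot)\equiv0$. Differentiating $\int P(y,z)z\,dz=y$, we get $e=0$.
\end{proof}

\begin{prop}\label{propH}
If $\Omega$ is balanced, or if $\kappa\leq1$, then
\begin{equation}\label{H}\tag{H}
h\text{ has a single maximum point }x_M,\text{ and }D^2h(x_M)\text{ is negative definite.}
\end{equation}
In the first case $x_M=0$. In the second case $D^2h$ is negative definite in all of $\Omega$.
\end{prop}

\begin{proof}
Let $\Omega$ be balanced, and let $K\ni0$ be convex. By \eqref{center} and Lemma~\ref{low}, there is $a_1>0$ such that
\begin{equation}\label{drop}
m(0,a)-m(y,a)\geq c|y|^2\qquad\text{for }y\in K,\ a\in[a_1,2a_1].
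\end{equation}
Together with \eqref{center}, this gives $h(0)-h(y)\geq c|y|^2$ on $K$.

Now let $\kappa\leq1$, so that $N\geq3$. By Lemma~\ref{borell} and the Brunn-Minkowski inequality, the function $R(y,s)=(m(y,\Gamma(s))/|B_1|)^{1/N}$ is jointly concave. As $s$ increases, $R(y,s)/s$ decreases from $1$ to $0$. For $\theta\in(0,1)$, the function $S_\theta(y)=\sup\{s:R(y,s)>\theta s\}$ is therefore concave, and so is $S_\theta^\kappa$. For some constants $C_1,C_2>0$,
\[
h(y)=C_1\int_0^\infty\Big(\frac{R(y,s)}s\Big)^Ns^{\kappa-1}ds=C_2\int_0^1\theta^{N-1}S_\theta(y)^\kappa\,d\theta .
\]
Define $s_\theta$ by $|B_1|(\theta s_\theta)^N=|\Omega|$, and put $a=\Gamma(s_\theta)$ and $\varsigma=S_\theta/s_\theta$. Then $|\Omega|\varsigma^N=m(y,a\varsigma^{2-N})$. As $\theta\to0$, Lemma~\ref{low} and the implicit function theorem give
\[
\varsigma^\kappa=1-\frac{\kappa a}{N|\Omega|}\Phi+o(a)\qquad\text{in }C^2(K).
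\]
So $D^2S_\theta^\kappa$ is uniformly negative definite on $K$ for $\theta$ in some interval, and the claim follows.
\end{proof}

\subsection{Contracting a measure}

Let $\Omega$ be balanced, $\nu$ a probability measure on $\Omega$, and $U=G\nu$. Define
\[
U^{[a]}(x)=\int\min\{G(x,z),a\}\,d\nu(z),\qquad E=E(y,a,\ell)=C_{y,a}\cap\{U^{[a]}>\ell\}.
\]
Let $d\omega=q\alpha\ell^{\alpha-1}\,d\ell\,da\,d\nu(y)$ on $\{0<\ell<a\}\times\Omega$. For a.e.\ $a$ we have $\partial_aU^{[a]}(x)=\nu\{y:x\in C_{y,a}\}$. Hence
\begin{equation}\label{layer}
|U|_q^q=\int_0^\infty\!\!\int\!\!\int_{C_{y,a}}q\,(U^{[a]})^\alpha\,dx\,d\nu(y)\,da=\int|E|\,d\omega,\qquad h(0)=\int m(0,a)\,d\omega .
\end{equation}
We set
\[
\cR(\nu)=\int|E|\log\frac{m(0,a)}{|E|}\,d\omega .
\]
The integrand is nonnegative, since $|E|\leq m(y,a)\leq m(0,a)$. The same inequalities give
\begin{equation}\label{Rlow}
\cR(\nu)\geq\int_0^\infty\!\!\int\log\frac{m(0,a)}{m(y,a)}\int_{C_{y,a}}q\,(U^{[a]})^\alpha\,dx\,d\nu(y)\,da .
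\end{equation}
By \eqref{drop}, $\cR(\nu)>0$ unless $\nu=\delta_0$.

\begin{prop}\label{key}
For $0<t<1$ it holds that $|G\nu_t|_q^q\geq|G\nu|_q^q+(1-t)\cR(\nu)$. If $\nu$ has a bounded density, or if $\kappa>1$, then $V=G[U^\alpha]$ belongs to $C^1(\overline\Omega)$ and
\begin{equation}\label{virial}
\cR(\nu)\leq-q\int y\cdot\nabla V(y)\,d\nu(y).
\end{equation}
\end{prop}

\begin{proof}
Let $U_t=G\nu_t$ and $E_t=C_{ty,a}\cap\{U_t^{[a]}>\ell\}$. Take $x\in E$ and $x'\in C_{0,a}$. By Lemma~\ref{borell},
\[
G\big(tx+(1-t)x',tz\big)\geq\min\{G(x,z),G(x',0)\}\qquad\text{for every }z\in\Omega .
\]
The choice $z=y$ shows that $tx+(1-t)x'\in C_{ty,a}$. Truncating at level $a$ and integrating in $z$ shows that $U_t^{[a]}(tx+(1-t)x')\geq U^{[a]}(x)>\ell$. Thus $tE+(1-t)C_{0,a}\subset E_t$. The Brunn-Minkowski inequality, which does not require $E$ to be convex, gives
\[
|E_t|\geq|E|^t\,m(0,a)^{1-t}\geq|E|+(1-t)|E|\log\frac{m(0,a)}{|E|}.
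\]
Since $|U_t|_q^q=\int|E_t|\,d\omega$ by \eqref{layer}, the first claim follows.

Let $V_t=G[U_t^\alpha]$. By convexity,
\[
|U_t|_q^q-|U|_q^q\leq q\int_\Omega U_t^\alpha(U_t-U)=q\int\big(V_t(ty)-V_t(y)\big)\,d\nu(y).
\]
Under either assumption, $U_t^\alpha\to U^\alpha$ in $L^s$ for some $s>N$ as $t\to1$. So $V_t\to V$ in $C^1(\overline\Omega)$. Dividing by $1-t$ and letting $t\to1$, we obtain \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contr}]
Apply the first claim of Proposition~\ref{key} to each of the measures $\nu_s\neq\delta_0$, $0<s\leq1$.
\end{proof}

\subsection{The 1-bilaplacian Lane-Emden equation}\label{sec:1bi}

A solution of \eqref{1bi} in the sense of \cite{AST} is a function $u\in W^{1,1}_0(\Omega)$ with the following properties. The distribution $\mu=-\Delta u$ is a finite measure, and $v=G[|u|^{\alpha-1}u]$ satisfies $|v|\leq1$ and $\int|u|^q=|\mu|(\Omega)$. In this case $u=G\mu$, see \cite[Appendix A]{AST}, and so $\int|u|^q=\int v\,d\mu$.

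\begin{proof}[Proof of Theorem~\ref{limit}]
Let $V_y=G[G_y^\alpha]$, so that $V_y(y)=h(y)$. By the definition above, $h(y)^{-1/\alpha}G_y$ is a solution if and only if $V_y\leq h(y)$ in $\Omega$. By Lemma~\ref{young},
\begin{equation}\label{cusp}
V_y(x)-h(y)=\frac{h(x)-h(y)}q-\cY(G_x,G_y)\leq\frac{h(x)-h(y)}q-c\,\varpi(|x-y|).
\end{equation}

(a) By \eqref{cusp}, $y=0$ gives a solution. Let $u$ be any positive solution. Then $0<v\leq1$ and $\int v\,d\mu=|\mu|(\Omega)$, so $\mu$ is a positive measure carried by $\{v=1\}$. Since $\kappa>1$, $v$ is of class $C^1$, and $\nabla v=0$ on this set. Now \eqref{virial} gives $\cR(\mu/\mu(\Omega))=0$. Hence $\mu$ is a multiple of $\delta_0$, and the multiple is determined by $v(0)=1$.

(b) Here $\varpi(r)\geq cr$. Given $\eta>0$, we claim that $h(x)-h(y)\leq\eta|x-y|$ for all $x\in\Omega$, provided $y$ is close enough to $x_M$. For $x$ in a small ball around $x_M$ this holds because $\nabla h(x_M)=0$. For the other points it holds because $h(x)-h(y)\leq h_0-h(y)$. So the right-hand side of \eqref{cusp} is nonpositive.
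\end{proof}

\section{Concentration of positive solutions}\label{sec:conc}

It is convenient to normalize. We call $(\nu,U,V)$ a \emph{normalized solution} if
\[
\nu=\frac{V^\beta}{\int_\Omega V^\beta},\qquad U=G\nu,\qquad V=G[U^\alpha].
\]
Since $\alpha\beta\neq1$, positive solutions of \eqref{sys} correspond bijectively to normalized solutions, through $(U,V)\mapsto(tU,t^\alpha V)$ for a suitable $t>0$. The \emph{deficit} of a probability measure $\nu$ is
\[
\cD(\nu)=h_0-|G\nu|_q^q\geq0 .
\]
A small deficit determines the shape of $V$.

\begin{lemma}\label{shape}
Assume \eqref{H}. Let $\nu$ be a probability measure, $U=G\nu$, $V=G[U^\alpha]$ and $\cD=\cD(\nu)$. If $\cD$ is small enough, there is $z\in\Omega$ with $|z-x_M|^2\leq C\cD$ such that
\begin{gather}
c\,\varpi(|x-z|)-C\cD\leq h_0-V(x)\leq C\varpi(|x-z|)+C\cD\qquad\text{for all }x\in\Omega,\label{twosided}\\
\int\big[h_0-h(y)+\varpi(|y-z|)\big]\,d\nu(y)\leq C\cD .\label{moment}
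\end{gather}
Conversely, for every $z\in K$, the integral in \eqref{moment} is at least $c\,\cD$.
\end{lemma}

\begin{proof}
Since $V(x)=\int G_xU^\alpha$, we have
\begin{equation}\label{idV}
h_0-V(x)=\frac{h_0-h(x)}q+\frac\alpha q\cD+\cY(G_x,U).
\end{equation}
Integrating against $\nu$ and using $\int V\,d\nu=|U|_q^q$, we find
\[
\cD=\int\big[h_0-h(y)+q\cY(G_y,U)\big]\,d\nu(y).
\]
Choose a point $z$ at which the integrand is at most $\cD$. By \eqref{H}, $h_0-h(x)\approx|x-x_M|^2$, and so $|z-x_M|^2\leq C\cD$. By Lemma~\ref{young} and the triangle inequality for $\cY$,
\[
c\,\varpi(|x-z|)-C\cD\leq\cY(G_x,U)\leq C\varpi(|x-z|)+C\cD .
\]
This gives \eqref{moment}. Since $|x-z|^2\leq C\varpi(|x-z|)$, it also gives \eqref{twosided}, by \eqref{idV}. For the converse, Young's inequality yields
\[
|U|_q^q\geq q\int_\Omega UG_z^\alpha-\alpha h(z)=\int\big[h(y)-q\cY(G_y,G_z)\big]\,d\nu(y),
\]
and we apply Lemma~\ref{young}.
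\end{proof}

\begin{prop}\label{deficit}
If $\Omega$ is balanced and $\beta$ is large, every normalized solution satisfies $\cD(\nu)\leq C/\beta$.
\end{prop}

\begin{proof}
An integration by parts gives $-\int y\cdot\nabla V\,d\nu=\frac N{\beta+1}\int V\,d\nu$. Hence, by \eqref{virial},
\begin{equation}\label{Rsmall}
\cR(\nu)\leq\frac{qN}{\beta+1}|U|_q^q\leq\frac C\beta .
\end{equation}

\emph{Step 1: the mass stays away from the boundary.} The Pohozaev identity for the system \cite{Mit} reads
\[
\int_{\partial\Omega}\partial_nU\,\partial_nV\,(x\cdot n)=\Big(\frac Nq+\frac N{\beta+1}-N+2\Big)|U|_q^q .
\]
Thus $\int_{\partial\Omega}|\nabla U||\nabla V|\leq C|U|_q^q$. For $p\in\partial\Omega$ and small $s>0$, let $B=B(p-sn(p),s/2)$ and $k=\inf_BU$. Comparison in $B(p-sn(p),s)\subset\Omega$ gives
\[
|\nabla U(p)|\geq ck/s,\qquad |\nabla V(p)|\geq csk^\alpha .
\]
Since $U$ is superharmonic and $q(N-2)<N$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives
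\[
s^{-N}\int_BU^q\leq Ck^q\leq C|\nabla U(p)||\nabla V(p)| .
\]
Integrating over $p\in\partial\Omega$ and $s\in(0,2\eta)$, we obtain $\int_{\{d_\Omega<\eta\}}U^q\leq C\eta|U|_q^q$.

Fix $\eta$ with $C\eta\leq1/2$. By the weak Harnack inequality again, $U\geq c|U|_q$ on $\{d_\Omega\geq\eta\}$. Hence $\max V\geq c|U|_q^\alpha$. By \eqref{holder}, $V/\max V$ is bounded in $C^{0,\tau}(\overline\Omega)$. So it is at most $1/2$ outside a fixed convex set $K\ni0$, and at least $3/4$ on a ball of fixed radius. Therefore $\nu(\Omega\setminus K)\leq C(2/3)^\beta$.

It follows that $U^{[a]}\geq c\,d_\Omega$ for $a\geq a_1$. Then \eqref{drop}, \eqref{Rlow} and \eqref{Rsmall} give
\begin{equation}\label{second}
\int|y|^2\,d\nu(y)\leq\frac C\beta .
\end{equation}
Fix a small $\rho_0>0$ with $\overline B_{2\rho_0}\subset\Omega$, and let $C_0=\sup H$ over $B_{2\rho_0}\times B_{2\rho_0}$. By \eqref{second}, the sets $\{|y|\geq\rho_0\}$ and $\{|y-z|\geq r_0\}$ have measure $O(1/\beta)$ for $\nu$ and $\nu\otimes\nu$ respectively, for any fixed $r_0>0$.

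\smallskip
\emph{Step 2: we claim that}
\begin{equation}\label{J}
\iint\sigma(|y-z|)\,d\nu(y)\,d\nu(z)\leq\frac C\beta .
\end{equation}
Let $|y|<\rho_0$. For small $s$, put $a=\Gamma(s)-H(y,y)$ and $B=B(y,7s/8)$. Uniformly for bounded $\xi,\zeta$,
\begin{equation}\label{blow}
s^{N-2}\big(G(y+s\xi,y+s\zeta)-a\big)=\Gamma(|\xi-\zeta|)-\Gamma(1)+o(1)\qquad\text{as }s\to0 .
\end{equation}
In particular, $B\subset C_{y,a}$ and $m(y,a)\leq Cs^N$. Hence
\[
|E|\log\frac{m(0,a)}{|E|}\geq|E|\Big(1-\frac{|E|}{m(y,a)}\Big)\geq cs^{-N}|B\cap E|\,|B\setminus E| .
\]
Let $F_y(s)=\nu(B(y,s))$. On $B$ we have $caF_y(s)\leq U^{[a]}\leq a$. Integrating in $\ell$, we find
\begin{align*}
\int_0^a|E|\log\frac{m(0,a)}{|E|}\,\ell^{\alpha-1}d\ell
&\geq cs^{-N}\iint_{B\times B}\big|U^{[a]}(x)^\alpha-U^{[a]}(x')^\alpha\big|\,dx\,dx'\\
&\geq ca^{\alpha-1}F_y(s)^\alpha\int_B\big|U^{[a]}-\bar U\big|,
\end{align*}
where $\bar U$ is the average of $U^{[a]}$ on $B$.

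Take $0\leq\chi\in C_c^\infty(B_{7/8})$ with $\chi=1$ on $B_{3/4}$, and let $\chi_s=\chi((\cdot-y)/s)$. Then
\[
Cs^{-2}\int_B|U^{[a]}-\bar U|\geq\int_\Omega U^{[a]}(-\Delta\chi_s)=\int\Big(\int_\Omega\min\{G_z,a\}(-\Delta\chi_s)\Big)d\nu(z).
\]
The inner integral is nonnegative, because $\min\{G_z,a\}$ is superharmonic. For $z=y+s\zeta$, by \eqref{blow}, it converges uniformly to the average of $\chi$ on $\partial B(\zeta,1)$. This average is bounded below when $1/2\leq|\zeta|\leq1$.

We now integrate in $a$, with $|da|=cs^{1-N}ds$, and then in $y$. For a small fixed $r_0$, this gives
\begin{align*}
\cR(\nu)&\geq c\int_{B_{\rho_0}}\int_0^{2r_0}s^{3-N}\Gamma(s)^{\alpha-1}F_y(s)^\alpha\,\nu\{z:s/2\leq|z-y|\leq s\}\,ds\,d\nu(y)\\
&\geq c\iint_{\{|y|<\rho_0,\ |y-z|<r_0\}}\sigma(|y-z|)\,F_y(|y-z|)^\alpha\,d\nu(z)\,d\nu(y).
\end{align*}
By Step 1, the restrictions on $y$ and $z$ can be removed at a cost $O(1/\beta)$. Both $\sigma$ and $F_y$ are nondecreasing. Moreover $\int F_y(|y-z|)^\alpha d\nu(z)=1/q$, because $\nu$ has a density. So Chebyshev's integral inequality removes the factor $F_y^\alpha$, and \eqref{J} follows from \eqref{Rsmall}.

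\smallskip
\emph{Step 3: conclusion.} By \eqref{layer}, $\cD(\nu)=\int(m(0,a)-|E|)\,d\omega$. The points $|y|\geq\rho_0$ contribute $O(1/\beta)$. For $|y|<\rho_0$, let
\[
\rho(a)=\min\{\rho_0,\tfrac12\Gamma^{-1}(a+C_0)\},\qquad B'=B(y,\rho(a)).
\]
Then $G>a$ on $B'\times B'$, and $m(0,a)\leq C|B'|$. Considering separately the cases $|E|\geq|B'|/2$ and $|E|<|B'|/2$, we get
\[
m(0,a)-|E|\leq C|E|\log\frac{m(0,a)}{|E|}+C|B'\setminus E| .
\]
The first term contributes at most $C\cR(\nu)$. For the second term,
\[
\int_0^a|B'\setminus E|\,\alpha\ell^{\alpha-1}d\ell=\int_{B'}\big(a^\alpha-(U^{[a]})^\alpha\big)\leq Ca^{\alpha-1}\int\!\!\int_{B'}(a-G(x,z))^+dx\,d\nu(z).
\]
Fix $z$, let $r=|y-z|$, and integrate $a^{\alpha-1}\int_{B'}(a-G_z)^+$ in $a$. The result is always at most $C\int_0^\infty a^\alpha\rho(a)^Nda\leq C$. If $r$ is small, only the levels with $\rho(a)\leq r$ count, and for these $(a-G_z)^+\leq\Gamma(2\rho(a))-\Gamma(2r)$ on $B'$. So the result is then at most
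\[
C\int_0^r\Gamma(\rho)^{\alpha-1}\big(\Gamma(2\rho)-\Gamma(2r)\big)\rho\,d\rho\leq C\sigma(r).
\]
The proposition now follows from \eqref{Rsmall} and \eqref{J}.
\end{proof}

\section{The linearized system}\label{sec:lin}

For a normalized solution, consider the operator
\[
\cK\psi=\alpha\beta\,G\big[U^{\alpha-1}G[\nu\psi/V]\big]\qquad\text{on }X=\{\psi\in C^1(\overline\Omega):\psi=0\text{ on }\partial\Omega\}.
\]
It is compact. It is also symmetric and nonnegative for the scalar product with weight $\nu/V$, and $\cK V=\alpha\beta V$. We call the solution \emph{stable} if all eigenvalues of $\cK$ on $\{\int\psi\,d\nu=0\}$ are smaller than $1$. The linearized system is equivalent to $\cK\psi=\psi$. Since $\alpha\beta\neq1$, any such $\psi$ is orthogonal to $V$. So stable solutions are nondegenerate.

\subsection{The limit profile}

\begin{lemma}\label{profile}
Let $N\geq3$ and $b>0$. Let $w\in C^2(\R^N)$ satisfy $c|\xi|^\kappa-C\leq-w\leq C\jx^\kappa$ and
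\[
u=\Gamma*e^w,\qquad -\Delta w=b\,u^\alpha .
\]
Then $u$ and $w$ are radial about some point. Suppose moreover that $\lambda\geq1$, $|\nabla\psi|\leq C\jx^{\kappa-2}$, $\int e^w\psi=0$ and
\[
\phi=\Gamma*(e^w\psi),\qquad-\lambda\Delta\psi=\alpha b\,u^{\alpha-1}\phi .
\]
Then $\psi=\partial_ew$ for some $e\in\R^N$.
\end{lemma}

\begin{proof}
We have $u\approx\jx^{2-N}$ and $u=C|\xi|^{2-N}+O(|\xi|^{1-N})$. Also $\nabla u$ and $\phi$ are $O(\jx^{1-N})$. Interior estimates give $|\nabla w|\leq C\jx^{\kappa-1}$. We shall use that
\begin{equation}\label{conv}
u^{\alpha-1}\jx^{1-N}\approx\jx^{\kappa-3},\qquad\int_{\R^N}|\xi-\zeta|^{1-N}\langle\zeta\rangle^{\kappa-3}d\zeta\leq C\jx^{\kappa-2}.
\end{equation}

\emph{Symmetry.} Translate so that $e^w$ has barycenter $0$, and fix a unit vector $e$. For $t\in\R$, let $\xi_t=\xi\cdot e-t$ and $\Sigma=\{\xi_t>0\}$. Let $G_\Sigma$ be the Green operator of $\Sigma$, and let $w^t,u^t$ be the reflections of $w,u$ in $\partial\Sigma$. Put $W=w-w^t$ and $Z=u-u^t$. Then $Z=G_\Sigma[e^w-e^{w^t}]$.

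The source $u^\alpha-(u^t)^\alpha$ is $O(\jx^{\kappa-3})$, so its potential is $o(|\xi|)$ by \eqref{conv}. A harmonic function in $\Sigma$ that vanishes on $\partial\Sigma$ and has subquadratic growth is linear. Therefore
\[
W=b\,G_\Sigma[u^\alpha-(u^t)^\alpha]+L\xi_t,\qquad L=\lim_{R\to\infty}\frac{w(Re)-w(-Re)}R .
\]
The number $L$ does not depend on $t$. Replacing $e$ by $-e$ if necessary, we may assume that $L\leq0$.

Let $\mu_t=\sup_\Sigma W^+/\xi_t$, which is finite. We have $e^w-e^{w^t}\leq e^wW^+$ and $G_\Sigma(\xi,\zeta)\leq C\zeta_t|\xi-\zeta|^{1-N}$. H\"older's inequality then gives
\[
Z^+\leq C\mu_t\eta_t\jx^{1-N},\qquad\eta_t=\big\|\langle\zeta\rangle^{2N}\zeta_t^2e^w\big\|_{L^{2N}(\Sigma\cap\{W>0\})}.
\]
Since $u^\alpha-(u^t)^\alpha\leq Cu^{\alpha-1}Z^+$, \eqref{conv} yields $\mu_t\leq C\eta_t\mu_t$, with $C$ independent of $t$. So $W\leq0$ whenever $\eta_t$ is small. This is the case for large $t$. By dominated convergence, it is also the case near any $t$ for which $W<0$ in $\Sigma$.

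Let $t_0$ be the infimum of those $t$ such that $W\leq0$ for all larger values of the parameter. It is finite, because $w\to-\infty$ at infinity. If $W\not\equiv0$ at $t_0$, the representation formulas give $Z<0$ and $W<0$ in $\Sigma$, against the choice of $t_0$. Hence $w$ is symmetric about $\{\xi\cdot e=t_0\}$, and $t_0=0$ by the choice of origin. Thus $w$ and $u$ are radial. Being superharmonic, they satisfy $w',u'<0$ for $r>0$.

\smallskip
\emph{Nonradial modes.} Let $\psi_k(r)$ be the coefficient of $\psi$ along a spherical harmonic of degree $k\geq1$. Let $\mathcal G_k$ be the operator on $L^2(r^{N-1}dr)$-type spaces with the symmetric kernel
\[
(2k+N-2)^{-1}\min\{r,s\}^k\max\{r,s\}^{2-N-k}.
\]
These kernels are positive and decrease strictly with $k$. Since $\psi_k$ and $w'$ are $o(r)$, we have
\[
\lambda\psi_k=\alpha b\,\mathcal G_k\big[u^{\alpha-1}\mathcal G_k[e^w\psi_k]\big],\qquad|w'|=\alpha b\,\mathcal G_1\big[u^{\alpha-1}\mathcal G_1[e^w|w'|]\big].
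\]
Take absolute values in the first identity and integrate against $e^w|w'|r^{N-1}$. If $\psi_k\neq0$, we find that $\lambda\leq1$, with equality only if $k=1$ and $\psi_k$ does not change sign. So $\psi_k=0$ for $k\geq2$. For $k=1$, apply the same argument to $\psi_1-sw'$, with $s$ chosen to make it orthogonal to $w'$ for the weight $e^wr^{N-1}$. This gives $\psi_1=sw'$.

\smallskip
\emph{Radial mode.} Let $\psi_0,\phi_0$ be the spherical averages of $\psi,\phi$. We compare them with
\[
\psi_*=rw'+N,\qquad\phi_*=ru'+(N-2)u=\int_r^\infty se^w\,ds .
\]
These functions satisfy $\int e^w\psi_*=0$, $\phi_*=\Gamma*(e^w\psi_*)$ and
\[
-\Delta\psi_*=b\,u^{\alpha-1}(\alpha\phi_*+\kappa u).
\]
Hence $-\psi_*'\geq\kappa|w'|\geq c\min\{r,r^{\kappa-1}\}$, and $\mu=\sup|\psi_0'|/|\psi_*'|$ is finite. With $dM=e^ws^{N-1}ds$, the mean zero condition gives
\[
-r^{N-1}\phi_0'(r)=\int_0^r\psi_0\,dM=\frac1{M(0,\infty)}\int_0^r\!\!\int_r^\infty\big(\psi_0(s)-\psi_0(t)\big)\,dM(t)\,dM(s).
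\]
The same formula holds for $\phi_*,\psi_*$. Thus $|\phi_0|\leq\mu\phi_*$. From $0<\phi_*\leq(N-2)u$ we get $\alpha\phi_*\leq(1-\kappa/2)(\alpha\phi_*+\kappa u)$. Integrating the equations for $\psi_0$ and $\psi_*$, we obtain $\lambda|\psi_0'|\leq(1-\kappa/2)\mu|\psi_*'|$. So $\mu=0$, and then $\psi_0=0$.
\end{proof}

\subsection{Stability}

\begin{prop}\label{stable}
Assume \eqref{H} and let $M>0$. If $\beta$ is large enough, every normalized solution with $\cD(\nu)\leq M/\beta$ is stable.
\end{prop}

\begin{proof}
Suppose that, along a sequence $\beta\to\infty$, there are such solutions and eigenfunctions $\psi\neq0$ with $\cK\psi=\lambda\psi$, $\lambda\geq1$ and $\int\psi\,d\nu=0$. We pass to subsequences without further mention, and constants may depend on $M$. Let $z\to x_M$ be given by Lemma~\ref{shape}. Define $\eps\to0$ by $\beta\varpi(\eps)=1$, and write $x=z+\eps\xi$ and $r=\max\{\eps,|x-z|\}$.

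\smallskip
\emph{Step 1: the profile.} Put
\[
w_\beta(\xi)=\beta\,\frac{V(x)-h_0}{h_0},\qquad f_\beta(\xi)=\eps^N\nu(x),\qquad u_\beta(\xi)=\frac{U(x)}{\Gamma(\eps)} .
\]
We have $\beta\varpi(\eps|\xi|)\to|\xi|^\kappa$ as $\beta\to\infty$. For $|\xi|\geq1$, this quantity lies between $|\xi|^{\kappa/2}$ and $|\xi|^\kappa$. Since $f_\beta$ is proportional to $(1+w_\beta/\beta)^\beta$, \eqref{twosided} gives
\begin{equation}\label{decay}
|w_\beta|\leq C\jx^\kappa,\qquad f_\beta+f_\beta/V\leq Ce^{-c|\xi|^{\kappa/2}},\qquad f_\beta\geq c\ \text{ on }B_1 .
\end{equation}
Let $\widetilde G=\min\{G_z,\Gamma(\eps)\}$. If $|F|\leq\eps^{-N}e^{-c|\xi|^{\kappa/2}}$, then
\begin{equation}\label{dipole}
\Big|GF-\widetilde G\int F\Big|\leq Cd_\Omega\,\eps r^{1-N}.
\end{equation}
Indeed, for $|y-z|\leq\frac12\min\{r,d_\Omega(z)\}$ one uses the gradient bound in \eqref{G2}, or a direct estimate if $r=\eps$. For the remaining $y$ one uses \eqref{G1} and the decay of $F$.

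It follows that $U\approx d_\Omega\Gamma(r)$. Also, $-\Delta w_\beta=u_\beta^\alpha/h_0$ is bounded, and so $|\nabla w_\beta|\leq C\jx^\kappa$ by local estimates up to the boundary. Hence $w_\beta\to w$ in $C^1_{loc}$, and $f_\beta\to f$, a probability density proportional to $e^w$. The limit satisfies $c|\xi|^\kappa-C\leq-w\leq C\jx^\kappa$. There are two cases.

If $N\geq3$, then $u_\beta\to\Gamma*f/\Gamma(1)$. After adding a constant to $w$, we are in the setting of Lemma~\ref{profile}, with $b=1/h_0$.

If $N=2$, then $u_\beta\to1$ and $-\Delta w=1/h_0$. So $w$ is a quadratic polynomial with negative definite Hessian.

\smallskip
\emph{Step 2: the eigenfunction converges to a translation.} Normalize $\sup|\psi|/\jx^2=1$, and let $g=\nu\psi/V$ and $\phi=Gg$. Since $\int\psi\,d\nu=0$,
\begin{equation}\label{mono}
\int g=-\frac1\beta\int g\,w_\beta=O(1/\beta).
\end{equation}
By \eqref{dipole}, we can write $-\lambda\Delta\psi=\alpha\beta U^{\alpha-1}\phi=F_1+F_2$, where
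\[
|F_1|\leq C\Gamma(r)^\alpha,\qquad|F_2|\leq C\beta\eps\,r^{1-N}\Gamma(r)^{\alpha-1}.
\]
By \eqref{holder}, $GF_1$ is bounded in $C^{0,\tau}(\overline\Omega)$. Furthermore,
\[
\eps|\nabla GF_2(x)|\leq C\eps\int_\Omega|x-y|^{1-N}|F_2(y)|\,dy\leq C\jx^{\kappa-2}.
\]
For $N\geq3$ this is \eqref{conv}. For $N=2$ the bound on $F_2$ is radially nonincreasing. So the integral is largest when $x=z$, and there the left-hand side is at most $C\beta\eps^2\Gamma(\eps)^\alpha=C$.

We deduce that $|\psi|\leq C\jx$, so the supremum in the normalization is attained for bounded $\xi$. We also deduce that $\psi(z+\eps\,\cdot)$ converges locally uniformly to some $\psi_\infty\neq0$, with
\[
\int\psi_\infty f=0,\qquad|\nabla\psi_\infty|\leq C(\liminf\lambda^{-1})\jx^{\kappa-2}.
\]
Since $\psi_\infty$ is not constant, $\lambda$ stays bounded along a subsequence.

If $N\geq3$, then $h_0\phi/\Gamma(\eps)\to\Gamma*(f\psi_\infty)/\Gamma(1)$, and Lemma~\ref{profile} applies to $\psi_\infty$. If $N=2$, then $\eps^2(F_1+F_2)\to0$ locally uniformly. So $\psi_\infty$ is harmonic with bounded gradient, hence affine, and it has mean zero for $f$. In both cases
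\[
\psi_\infty=\partial_ew\qquad\text{for some }e\neq0 .
\]

\emph{Step 3: the sign of $\lambda-1$.} Write $\Psi_eF=\int\Psi_e(\cdot,y)F(y)\,dy$. An integration by parts gives $G[\partial_eF]=\partial_eGF+\Psi_eF$ for $F=\nu$ and for $F=U^\alpha$. Since $\beta\nu\,\partial_eV/V=\partial_e\nu$, we obtain
\[
\cK(\partial_eV)=\partial_eV+R,\qquad R=\Psi_eU^\alpha+\alpha G\big[U^{\alpha-1}\Psi_e\nu\big].
\]
We test this identity with $\psi$ and with $V$, using the symmetry of $\cK$ and $\int\partial_eV\,d\nu=0$. The result is
\begin{equation}\label{pair}
(\lambda-1)\int g\,\partial_eV=\int gR,\qquad\int R\,d\nu=0 .
\end{equation}

By \eqref{decay}, $\Psi_e\nu\to\Psi_e(\cdot,x_M)$ uniformly. The function $U^{\alpha-1}\approx(d_\Omega\Gamma(r))^{\alpha-1}$ is dominated by $Cd_\Omega^{\alpha-1}$ near $\partial\Omega$. Near $x_M$ it is bounded in $L^s$ for some $s>N$, by \eqref{range}. Hence $R$ is bounded on $\Omega$, and it converges in $C^1$ near $x_M$ to
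\[
R_0=\Psi_eG_{x_M}^\alpha+\alpha G\big[G_{x_M}^{\alpha-1}\Psi_e(\cdot,x_M)\big].
\]
Comparing with \eqref{hess}, we see that $\partial_eR_0(x_M)=-\frac1q\partial_e^2h(x_M)$.

In particular $|R(x)-R(z)|\leq C|x-z|$ on $\Omega$. So the second identity in \eqref{pair} gives $R(z)=O(\eps)$, and then $R(z)\int g=o(\eps)$ by \eqref{mono}. In the variable $\xi$, the measure $g\,dx$ converges to $h_0^{-1}\partial_ef\,d\xi$. By dominated convergence,
\[
\frac1\eps\int gR\to\frac1{h_0}\int\nabla R_0(x_M)\cdot\xi\;\partial_ef\,d\xi=\frac{\partial_e^2h(x_M)}{qh_0}<0,
\qquad
\beta\eps\int g\,\partial_eV\to\int(\partial_ew)^2f>0 .
\]
By \eqref{pair}, $\lambda<1$ for large $\beta$. This is a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Let $\Sigma$ be the set of functions $V$ in the interior of the positive cone of $X$ with $|V|_{\beta+1}=1$. It is connected. For a bounded function $f\geq0$, $f\neq0$, define
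\[
Q(f)=\frac{|Gf|_q}{|f|_{1+1/\beta}},\qquad W=G[(Gf)^\alpha],\qquad Sf=\frac W{|W|_{\beta+1}}\in\Sigma .
\]
Put $TV=S(V^\beta)$. The fixed points of $T$ correspond bijectively to the positive solutions of \eqref{sys}. If $|f|_{1+1/\beta}=1$, H\"older's inequality gives
\begin{equation}\label{ascent}
Q(f)^q=\int fW\leq|W|_{\beta+1}=\int G[(Sf)^\beta]\,(Gf)^\alpha\leq Q\big((Sf)^\beta\big)\,Q(f)^\alpha .
\end{equation}
So $Q((Sf)^\beta)\geq Q(f)$. For $f=V^\beta$ with $V\in\Sigma$, equality holds only if $TV=V$.

\begin{lemma}\label{basin}
Let $Q_*\geq0$, and suppose that every normalized solution with $Q(\nu)\geq Q_*$ is stable. Then, for every nonempty connected subset of $\Sigma_*=\{V\in\Sigma:Q(V^\beta)\geq Q_*\}$, there is one fixed point of $T$ that attracts all its points.
\end{lemma}

\begin{proof}
Let $V_0\in\Sigma_*$ and $V_k=T^kV_0$. By \eqref{ascent} and \eqref{holder}, $(V_k)$ is bounded in $L^\infty$. Hence it is precompact in $X$. By Hopf's lemma, its limit points lie in $\Sigma_*$. Since $Q(V_k^\beta)$ is nondecreasing, they are fixed points.

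The map $T$ is of class $C^1$. Its derivative at a fixed point is the restriction of $\cK$ to $\{\int\psi\,d\nu=0\}$, which has spectral radius less than $1$. So each fixed point in $\Sigma_*$ is attracting, and its basin is open in $\Sigma$. These basins are disjoint and cover $\Sigma_*$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{propH}, \ref{deficit} and~\ref{stable}, all positive solutions are stable for large $\beta$. Apply Lemma~\ref{basin} with $Q_*=0$ to the connected set $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Here $\kappa\leq1$, and the statement on $h$ is contained in Proposition~\ref{propH}. Least-energy solutions exist and are positive up to sign. They are the solutions whose density $\nu$ maximizes $Q$; see \cite[Section 4]{BMT} and \cite[Section 3]{AST}. Let $\eps=\beta^{-1/\kappa}$. For a bounded probability density $\nu$, put
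\[
\mathcal E(\nu)=(\beta+1)\log\frac{Q(\nu)}{h_0^{1/q}}-N\log\eps .
\]

We first bound the deficit in terms of $\mathcal E$. Write $\cD=\cD(\nu)$. By Jensen's inequality, $(\beta+1)\log|\nu|_{1+1/\beta}\geq\int\nu\log\nu$. By \eqref{moment}, $\int|y-z|^\kappa d\nu\leq C\cD$ for some $z\in\Omega$; this is trivial when $\cD$ is not small. The relative entropy of $\nu$ with respect to the probability density proportional to $e^{-|y-z|^\kappa/\cD}$ is nonnegative. Hence $\int\nu\log\nu\geq-\frac N\kappa\log\cD-C$, and
\begin{equation}\label{upper}
\mathcal E(\nu)\leq-c\beta\cD+\frac N\kappa\log(\beta\cD)+C .
\end{equation}
By Proposition~\ref{stable}, for each fixed $M'$ and all large $\beta$, every normalized solution with $\mathcal E(\nu)\geq-M'$ is therefore stable.

For $z$ near $x_M$, let $\mathcal P_M(z)$ be the convex set of probability densities such that
\[
\nu\leq M\eps^{-N},\qquad\int\big[h_0-h(y)+|y-z|^\kappa\big]\,d\nu(y)\leq\frac M\beta .
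\]
We have $(\beta+1)\log|\nu|_{1+1/\beta}\leq\log|\nu|_\infty$. Together with the last claim of Lemma~\ref{shape}, this gives $\mathcal E\geq-M'$ on $\mathcal P_M(z)$, for some $M'=M'(M)$. If $|z-x_M|^2\leq C/\beta$, the uniform density $\upsilon_z$ on $B(z,\eps)$ belongs to $\mathcal P_M(z)$ for a suitable fixed $M$.

Let $\nu_0,\nu_1$ be the densities of two positive least-energy solutions. Then $\mathcal E(\nu_i)\geq\mathcal E(\upsilon_{x_M})\geq-C$. So both solutions are stable, and $\cD(\nu_i)\leq C/\beta$ by \eqref{upper}. By Lemma~\ref{shape} and \eqref{decay}, there are $z_i$ with $|z_i-x_M|^2\leq C/\beta$ and $\nu_i\in\mathcal P_M(z_i)$, where $M$ does not depend on $\beta$.

Join $\nu_0$ to $\upsilon_{z_0}$ by a segment, move the center from $z_0$ to $z_1$ along a segment, and join $\upsilon_{z_1}$ to $\nu_1$. Along this path $\mathcal E\geq-M'$. By \eqref{ascent}, its image under $S$ is a path in $\Sigma_*$, where $Q_*$ is the level of $Q$ that corresponds to $\mathcal E=-M'$. The endpoints of this image are the fixed points associated with $\nu_0$ and $\nu_1$. By Lemma~\ref{basin} they coincide.
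\end{proof}

\appendix
\section{Useful results}

The following result is due to Borell \cite{B84,B85}. We sketch the short argument for the reader's convenience, with the convention $G(y,y)=\infty$.

\begin{lemma}\label{borell}
The function $G$ is quasi-concave on $\Omega\times\Omega$. If $N\geq3$, then $d=(G/c_N)^{-1/(N-2)}$ is convex on $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda_0,\lambda_1>0$ with $\lambda_0+\lambda_1=1$, let $y_0,y_1\in\Omega$, and put $y=\sum\lambda_iy_i$.

Suppose that $N=2$ and that $G(x_i,y_i)\geq\frac1{2\pi}\log\frac1r$ for some $r\in(0,1)$. By the Riemann mapping theorem, there are holomorphic maps $g_i$ from the unit disc into $\Omega$ with $g_i(0)=y_i$ and $g_i(r)=x_i$. The Schwarz lemma, applied to $\sum\lambda_ig_i$, gives $G(\sum\lambda_ix_i,y)\geq\frac1{2\pi}\log\frac1r$.

Suppose that $N\geq3$. Let $d_i=d(\cdot,y_i)$, so that $d_i\Delta d_i=(N-1)|\nabla d_i|^2$ away from $y_i$. Define
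\[
\delta(x)=\min\Big\{\sum\lambda_id_i(x_i):\sum\lambda_ix_i=x\Big\}\geq|x-y| .
\]
Fix $x\neq y$ and optimal points $x_i$. The gradients $\nabla d_i(x_i)$ with $d_i(x_i)>0$ coincide. Let $s_i=d_i(x_i)/\delta(x)$. Then
\[
\delta(x+k)\leq\tilde\delta(k):=\sum\lambda_id_i(x_i+s_ik),
\]
with equality at $k=0$, and $\tilde\delta\,\Delta\tilde\delta=(N-1)|\nabla\tilde\delta|^2$ at $k=0$. Hence $c_N\delta^{2-N}$ is subharmonic in $\Omega\setminus\{y\}$. It vanishes on $\partial\Omega$ and is at most $\Gamma(|\cdot-y|)$. The maximum principle gives $c_N\delta^{2-N}\leq G_y$, that is, $d(\cdot,y)\leq\delta$.
\end{proof}

\end{document}
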